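\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\gM}{\mathfrak{M}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\Qlbar}{\overline{\Q}_l}
\newcommand{\Zlbar}{\overline{\Z}_l}
\newcommand{\Flbar}{\overline{\F}_l}
\newcommand{\rbar}{\bar r}
\newcommand{\sbar}{\bar s}
\newcommand{\tbar}{\bar t}
\newcommand{\rhobar}{\bar\rho}
\newcommand{\Wexplicit}{W^{\operatorname{explicit}}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HT}{HT}
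\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}

\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{subsection}

\begin{document}
\title[Serre weights by row reduction]{Serre weights for rank two unitary
groups by row reduction.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Barnet-Lamb, Gee and Geraghty that a
mod $l$ Galois representation which is modular for a rank two unitary group,
and has adequate image, is modular of every explicitly predicted Serre weight.
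The proof covers every odd prime $l$, however it ramifies. It needs neither
Hida theory, nor Ihara avoidance, nor moduli spaces of finite flat group
schemes, and the only automorphy lifting theorem that it uses is the minimal
one. The main new step is a row reduction of $2\times 2$ matrices, which joins
any residually reducible two-dimensional Barsotti--Tate representation to a
reducible one by an explicit one-parameter family.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction.}

\subsection{}
The weight part of Serre's conjecture predicts the weights in which a mod $l$
Galois representation is modular from its restrictions to the decomposition
groups above $l$. For definite unitary groups of rank two, Barnet-Lamb, Gee and
Geraghty \cite{BLGG} showed that all of the explicitly predicted weights occur.
Gee, Liu and Savitt \cite{GLS14,GLS15} then showed that no others do, and Gee
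and Kisin \cite{GK} carried such results over to Hilbert modular forms. These
later papers quote \cite{BLGG} for the existence of the weights, and we know of
no simpler proof of it in the literature.

The proof in \cite{BLGG} combines Harris' tensor product trick with the lifting
method of Khare and Wintenberger. In addition to a minimal automorphy lifting
theorem in rank four, it depends on two substantial theories. Firstly, to find
an automorphic lift from which to start, it uses the determination by Kisin
\cite{Kis09} and Gee \cite{Gee06} of the components of Barsotti--Tate
deformation rings. This requires moduli spaces of finite flat models, the
geometry of their local models, and a delicate connectedness theorem. Secondly,
between its two uses of the tensor product trick it applies automorphy lifting
and finiteness theorems for ordinary representations. These require Hida theory
on unitary groups \cite{Ger} and Taylor's Ihara avoidance argument \cite{Tay}.

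In this paper we dispense with both theories. We prove the following result,
which is Theorem 5.1.3 of \cite{BLGG} with the same hypotheses (see Theorem
\ref{thm:main}).

\begin{ithm}\label{thm:A}
Let $l$ be an odd prime, and let $F$ be an imaginary CM field with
$\zeta_l\notin F$. Suppose that the maximal totally real subfield $F^+$ has
even degree, that no finite place of $F^+$ ramifies in $F$, and that the places
of $F^+$ above $l$ split in $F$. Let $\rbar:G_F\to\GL_2(\Flbar)$ be irreducible
and modular, with split ramification and with $\rbar(G_{F(\zeta_l)})$ adequate.
Then $\rbar$ is modular of every Serre weight $a\in\Wexplicit(\rbar)$.
\end{ithm}

(The terminology is recalled in Sections \ref{sec:defs} and \ref{sec:weights}
and in Appendix \ref{app}.)

Our replacement for the first theory is elementary. A two-dimensional
Barsotti--Tate representation is described by the Frobenius matrices of its
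Breuil--Kisin module, and the only condition on these matrices is a condition
on their determinants. If the representation is residually reducible, we can
take them to be upper triangular modulo a uniformiser $\varpi$ of the
coefficients. Row reduction writes each of them as a product of upper
triangular matrices and matrices $\smat10{\varpi z}1$. Replacing $\varpi z$ by
$Xz$ leaves the determinants unchanged, so it gives a family of Barsotti--Tate
representations over the open unit disc. The fibre at $X=\varpi$ is the
representation we began with, and the fibre at $X=0$ is reducible. Potential
diagonalizability follows at once, and we never need to know what the
components of the deformation ring are.

The second theory needs no replacement. Its purpose in \cite{BLGG} is to move
between components of lifting rings at places away from $l$. Theorem
\ref{thm:A} leaves us free to choose these components, so we take those of one
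automorphic lift and keep them throughout. The global argument then becomes a
single statement, Theorem \ref{thm:exchange}, which changes the components
above $l$ provided that every gap between Hodge--Tate weights is changed. We
apply it once to pass from gaps equal to $1$ to gaps larger than $l$, and once
more to reach the desired weight, whose gaps are at most $l$.

Much of our argument is owed to earlier work. The proof of Theorem
\ref{thm:exchange} is the combination of the ideas of \cite{Har} and \cite{KW}
found in \cite[\S\S4.1, 4.3]{BLGGT} and \cite[Theorem A.4.1]{BLGG}, with the
ordinary step removed; the use of a large intermediate weight also comes from
there. Lemmas \ref{lem:local} and \ref{lem:adequate} are in \cite{BLGG}, where
the second is attributed to Taylor, and we include short proofs of them. The
statement of Corollary \ref{cor:BT} is known \cite[Lemma 4.4.1]{GK}; it is the
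proof that we believe to be new. The closest argument that we know is that of
Bartlett \cite{Bar}, who also looks for a reducible point on each component,
and who, in the manner of the splitting models of \cite{PR}, treats the roots
of the Eisenstein polynomial one at a time. His proof, like the rank three
argument of \cite{BLL}, constructs a resolution of the deformation ring and
studies its singularities. In a different direction, \cite{CEG} and \cite{Die}
avoid potential diagonalizability by tensoring with representations that are
not induced. They assume that $l\ge7$, and undoing the tensor product is then
much harder.

Apart from standard facts about automorphic representations and lifting rings,
we quote three results: the classification of Barsotti--Tate representations by
Breuil--Kisin modules (Theorem \ref{thm:BK}), the lower bound for the dimension
of a global deformation ring, and Thorne's minimal automorphy lifting and
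finiteness theorem (both in Theorem \ref{thm:minimal}). The proof in
\cite{BLGG} rests on all three as well. We assume no result of \cite{BLGG}, and
no theorem on change of weight or on potential automorphy.

The paper is organised as follows. Section \ref{sec:defs} recalls algebraic
modular forms and produces a lift of weight $0$. Section \ref{sec:BT} contains
the row reduction, and Section \ref{sec:lifting} the global lifting theorem.
Section \ref{sec:weights} recalls the predicted weights, and Section
\ref{sec:main} proves Theorem \ref{thm:A}. Appendix \ref{app} contains the one
fact about adequate subgroups that we need.

\subsection{Notation and conventions}
Throughout, $l$ is an odd prime and $\imath:\Qlbar\to\C$ is a fixed
isomorphism. We let $E\subset\Qlbar$ be a finite extension of $\Q_l$, enlarged
whenever necessary, with ring of integers $\cO$, uniformiser $\varpi$ and
residue field $\F$. Galois representations are continuous, and a bar denotes
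reduction. If $r$ is a representation of $G_F$ and $w$ is a place of a finite
extension $L$ of $F$, we abbreviate $r|_{G_{L_w}}$ to $r|_w$; we do the same
for a representation of $G_{F_v}$ when $w|v$. The cyclotomic character
$\epsilon$ has Hodge--Tate weight $-1$, Frobenius elements are geometric, and
$\Art$ takes uniformisers to Frobenius elements. If $\rho$ is two-dimensional
and $\HT_\tau(\rho)=\{h,h'\}$, we call $|h-h'|$ the \emph{gap} of $\rho$ at
$\tau$. CM fields are imaginary, and $c$ denotes complex conjugation.

\section{Definitions}\label{sec:defs}

\subsection{}\label{ss:auto}
Let $L$ be a CM field, and let $\pi$ be a RACSDC (regular algebraic, conjugate
self-dual, cuspidal) automorphic representation of $\GL_n(\A_L)$. There is an
associated representation $t=r_{l,\imath}(\pi):G_L\to\GL_n(\Qlbar)$. It
satisfies $t^c\cong t^\vee\epsilon^{1-n}$, it is de Rham with distinct
Hodge--Tate weights, and it is compatible with the local Langlands
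correspondence at every finite place (\cite[Theorem 2.1.1]{BLGGT} and
\cite{Car12,Car14}). If $n=2$ and $\pi$ has weight $\imath\lambda$, then
$\HT_\tau(t)=\{\lambda_{\tau,1}+1,\lambda_{\tau,2}\}$. We call such
representations $t$, and their reductions, \emph{automorphic}.

By a \emph{solvable extension} we mean a finite tower of solvable Galois
extensions of CM fields. Suppose given a representation $\alpha$ of $G_L$ with
finite image, and finite extensions $K_w/L_w$ for finitely many finite places
$w$. Then there is a solvable extension $L'/L$ with
$\alpha(G_{L'})=\alpha(G_L)$, each of whose completions above $w$ contains
$K_w$ (apply \cite[Lemma 4.1.2]{CHT} to $L^+$).

We use two standard consequences of cyclic base change and automorphic
induction \cite{AC}; see \cite[Lemmas 2.2.1, 2.2.2 and 2.2.4]{BLGGT}. Let
$r:G_L\to\GL_2(\Qlbar)$ satisfy $r^c\cong r^\vee\epsilon^{-1}$.
\begin{itemize}
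\item[(BC)] If $L'/L$ is solvable and $r|_{G_{L'}}$ is irreducible, then $r$ is
automorphic if and only if $r|_{G_{L'}}$ is.
\item[(AI)] Let $M/L$ be a quadratic extension of CM fields, and let $\theta$
be a de Rham character of $G_M$ with $\theta\theta^c=\epsilon^{-2}$. If
$r\otimes\Ind_{G_M}^{G_L}\theta=\Ind_{G_M}^{G_L}(r|_{G_M}\otimes\theta)$ is
irreducible with distinct Hodge--Tate weights, then it is automorphic if and
only if $r$ is.
\end{itemize}

\subsection{}
Let $F$ be as in Theorem \ref{thm:A}. We recall the setting of
\cite[\S2]{BLGG}. Let $G/F^+$ be a rank two unitary group which is split by
$F$, compact at the infinite places and quasi-split at the finite places. Fix
an integral model as in \cite[\S3.3]{CHT}, so that $G(\cO_{F^+_v})$ is
identified with $\GL_2(\cO_{F_w})$ whenever $v=ww^c$ splits. Let $\Sigma_l$
consist of one place of $F$ above each place of $F^+$ dividing $l$, and put
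$\cK=\prod_{v\in\Sigma_l}\GL_2(\cO_{F_v})$. Write $k_v$ for the residue field
at $v$.

A \emph{level} is a compact open subgroup $U=\prod U_v$ of $G(\A_{F^+}^\infty)$
with $U_l=\cK$, such that $U_v$ is hyperspecial for inert $v$, is contained in
$G(\cO_{F_v^+})$ for split $v$, and is torsion-free for at least one $v$. For
an $\cO[\cK]$-module $W$, set
\[S(U,W)=\{f:G(F^+)\backslash G(\A_{F^+}^\infty)\to W\ :\
f(gu)=u_l^{-1}f(g)\text{ for }u\in U\}.\]
Evaluation at double coset representatives identifies $S(U,W)$ with a finite
direct sum of copies of $W$, so $S(U,-)$ is exact.

Let $\rbar:G_F\to\GL_2(\F)$ be absolutely irreducible with \emph{split
ramification}, that is, ramified only at places which are split over $F^+$. Let
$T$ be a finite set of split places of $F^+$, including those above $l$, those
where $U_v\ne G(\cO_{F_v^+})$, and those below a ramified place of $\rbar$. For
split places $w$ not above $T$ we have the usual Hecke operators $T_w^{(1)}$
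and $T_w^{(2)}$. Let $\m$ be the maximal ideal of $\cO[T_w^{(j)}]$ modulo which
$Y^2-T_w^{(1)}Y+(\mathbf{N}w)T_w^{(2)}$ is the characteristic polynomial of
$\rbar(\Frob_w)$ for each such $w$. If $W$ is finite free over $\cO$, then so
is $S(U,W)_\m$, and exactness gives
\begin{equation}\label{eq:reduce}
S(U,W)_\m\ne0\iff S(U,W/\varpi)_\m\ne0.
\end{equation}

A \emph{weight} $\lambda$ is a pair of integers
$\lambda_{\tau,1}\ge\lambda_{\tau,2}$ for each $v\in\Sigma_l$ and each
$\tau:F_v\hookrightarrow\Qlbar$. A \emph{Serre weight} $a$ is a pair of
integers with $0\le a_{\sigma,1}-a_{\sigma,2}\le l-1$ for each $v\in\Sigma_l$
and each $\sigma:k_v\hookrightarrow\Flbar$. (The entries at the conjugate
places are determined by
$\lambda_{\tau c}=(-\lambda_{\tau,2},-\lambda_{\tau,1})$, and likewise for $a$,
so we omit them.) They define representations
\[W_\lambda=\bigotimes_\tau\det{}^{\lambda_{\tau,2}}\otimes
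\Sym^{\lambda_{\tau,1}-\lambda_{\tau,2}}\cO^2,\qquad
F_a=\bigotimes_\sigma\det{}^{a_{\sigma,2}}\otimes
\Sym^{a_{\sigma,1}-a_{\sigma,2}}\F^2\]
of $\cK$, which acts on each factor through the corresponding embedding. We
call $\lambda$ a \emph{lift} of $a$ if, for each $\sigma$, we have
$\lambda_\tau=a_\sigma$ for one $\tau$ inducing $\sigma$ and $\lambda_\tau=0$
for the others. In that case $W_\lambda/\varpi\cong F_a$.

\begin{defn}
The representation $\rbar$ is \emph{modular of weight $a$} if
$S(U,F_a)_\m\ne0$ for some $U$ and $T$. It is \emph{modular} if this holds for
some Serre weight $a$.
\end{defn}

The next statement is base change and descent between $G$ and $\GL_2/F$
\cite[Corollaire 5.3, Th\'eor\`eme 5.4]{Lab}, expressed in terms of algebraic
modular forms by \cite[Proposition 3.3.2]{CHT}. (The base change is cuspidal
because $\rbar$ is irreducible.)

\begin{thm}\label{thm:labesse}
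Let $\lambda$ be a weight, and let $\kappa$ be a representation of $\cK$ with
open kernel on a finite free $\cO$-module. Then
$S(U,W_\lambda\otimes\kappa)_\m\ne0$ for some $U$ and $T$ if and only if
$\rbar\cong\rbar_{l,\imath}(\pi)$ for a RACSDC representation $\pi$ of
$\GL_2(\A_F)$ of weight $\imath\lambda$, unramified at the inert places, with
$(\imath\kappa\otimes\bigotimes_{v\in\Sigma_l}\pi_v)^\cK\ne0$.
\end{thm}

It is a familiar idea to lift to a type which excludes the Steinberg
representation (cf.\ \cite[Lemma 3.1.5]{Kis09}). A principal series type of
conductor two does this for every Serre weight, with no base change.

\begin{lem}\label{lem:weight0}
If $\rbar$ is modular, then it has an automorphic lift $r_0$ with split
ramification which, at each place above $l$, is potentially crystalline with
$\HT_\tau=\{0,1\}$ for all $\tau$.
\end{lem}

\begin{proof}
Suppose that $S(U,F_b)_\m\ne0$. For $v\in\Sigma_l$, let
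$\bar\chi_1\otimes\bar\chi_2$ be a one-dimensional quotient of $F_{b_v}$ as a
representation of the upper triangular subgroup of $\GL_2(k_v)$. Since
$(\cO_{F_v}/v^2)^\times\cong k_v^\times\times k_v$ and $k_v$ is an $l$-group,
we can lift the $\bar\chi_i$ to characters $\chi_i$ of
$(\cO_{F_v}/v^2)^\times$ such that $\chi_1/\chi_2$ has conductor exactly $v^2$.
Let $H_v\subset\GL_2(\cO_{F_v})$ consist of the matrices which are upper
triangular modulo $v^2$, and let $\chi_v$ be its character
$g\mapsto\chi_1(g_{11})\chi_2(g_{22})$. Put
$\kappa=\bigotimes_v\Ind_{H_v}^{\GL_2(\cO_{F_v})}\chi_v$. By Frobenius
reciprocity $F_b$ embeds in $\kappa/\varpi$, so $S(U,\kappa)_\m\ne0$ by
\eqref{eq:reduce}. Theorem \ref{thm:labesse} gives a $\pi$ of weight $0$ such
that each $\pi_v$ has a nonzero vector on which $H_v$ acts by
$\imath\chi_v^{-1}$. Put $r_0=r_{l,\imath}(\pi)$.

It remains to see that $\pi_v$ is not a twist of the Steinberg representation.
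Twisting $\pi_v$ by an extension of $\imath\chi_1$ to $F_v^\times$ gives a
representation with a vector on which $H_v$ acts by
$\imath(\chi_1/\chi_2)(g_{22})$. Its conductor therefore divides $v^2$, and its
central character has conductor $v^2$. If it were $\St\otimes\mu$, then $\mu^2$
would have conductor $v^2$, so $\mu$ would have conductor $v^n$ with $n\ge2$.
But then $\St\otimes\mu$ has conductor $v^{2n}$, a contradiction.
\end{proof}

\section{Barsotti--Tate representations}\label{sec:BT}

\subsection{}\label{ss:connect}
We recall the language of \cite[\S\S1.2--1.4]{BLGGT}. Let $K/\Q_p$ be finite,
let $\rhobar:G_K\to\GL_n(\F)$ be a representation, and let $R^\square$ be its
universal lifting ring. If $p\ne l$, a \emph{component} for $\rhobar$ is an
irreducible component of $\Spec(R^\square\otimes_\cO\Qlbar)$. If $p=l$, it is
an irreducible component of the closed subscheme of crystalline lifts with some
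fixed Hodge--Tate weights \cite{Kis08}. By a point we always mean a
$\Qlbar$-point. For $\rho_1,\rho_2:G_K\to\GL_n(\Zlbar)$, we write
$\rho_1\sim\rho_2$ if, after conjugation in $\GL_n(\Zlbar)$, they have the same
reduction and lie on a common component. We use the following basic properties
from \emph{loc.\ cit.}
\begin{enumerate}
\item Each component is stable under conjugation by the elements of
$\GL_n(\Zlbar)$ whose reduction centralises $\rhobar$.
\item The relation $\sim$ is compatible with direct sums, tensor products,
duals, and restriction to open subgroups.
\item Unramified representations with the same reduction are related by $\sim$.
\item If $p=l$, a crystalline lift lies on a unique component, so $\sim$ is
transitive. If $p\ne l$, the restriction to $G_K$ of an automorphic
representation lies on a unique component (by \cite[Lemma 1.3.2]{BLGGT}, since
local components of cusp forms are generic).
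\end{enumerate}

For the rest of this section $p=l$. If two de Rham characters have the same
Hodge--Tate weights, then over some finite extension they are crystalline and
their ratio is unramified with trivial reduction. By (2) and (3) they are
related by $\sim$ over that extension. A representation is \emph{potentially
diagonalizable} if, over some finite extension, it is related by $\sim$ to a
direct sum of crystalline characters. If one point of a component has this
property then all do.

\begin{lem}\label{lem:disc}
Let $\rho_X:G_K\to\GL_n(\cO[[X]])$ be a representation. Suppose that its
specialisations $\rho_x$, for $x$ in the maximal ideal of $\Zlbar$, are all
crystalline with the same Hodge--Tate weights. Then $\rho_\varpi\sim\rho_0$.
\end{lem}

\begin{proof}
A power series which vanishes at every $x$ is zero, so the map
$R^\square\to\cO[[X]]$ factors through the crystalline quotient. The scheme
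$\Spec(\cO[[X]]\otimes_\cO\Qlbar)$ is irreducible, so it maps into a single
component.
\end{proof}

The following is a case of \cite[Lemma 1.4.3]{BLGGT}.

\begin{lem}\label{lem:reducible}
A crystalline representation $\rho:G_K\to\GL_2(\Zlbar)$ which is reducible over
$\Qlbar$ is potentially diagonalizable.
\end{lem}

\begin{proof}
Conjugate $\rho$ to be upper triangular over $\cO$, and enlarge $K$ so that
$\rhobar$ is trivial. Then $\rho=\smat{\psi_1}{\varpi b}0{\psi_2}$. Apply Lemma
\ref{lem:disc} to $\rho_X=\smat{\psi_1}{Xb}0{\psi_2}$, each of whose
specialisations is isomorphic over $\Qlbar$ to $\rho$ or to
$\psi_1\oplus\psi_2$.
\end{proof}

\subsection{}
We now come to the row reduction.

\begin{lem}\label{lem:row}
Let $A\in M_2(\cO[[u]])$ be upper triangular modulo $\varpi$, and suppose that
$\det A$ is a unit times $\prod_{j=1}^e(u-b_j)$, with $b_j\in\varpi\cO$. Then
there is a matrix $A_X\in M_2(\cO[[u]][X])$ with $\det A_X=\det A$, which
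equals $A$ at $X=\varpi$ and is upper triangular at $X=0$.
\end{lem}

\begin{proof}
It suffices to write $A$ as a product of upper triangular matrices and matrices
$\smat10{\varpi z}1$, all over $\cO[[u]]$, for we can then replace each
$\smat10{\varpi z}1$ by $\smat10{Xz}1$. We use induction on $e$. If $e=0$, the
upper left entry of $A$ is a unit, and one row operation clears the lower left
entry.

If $e>0$, the singular matrix $A|_{u=b_e}$ is killed on the left by a nonzero
row vector. After scaling, this vector is $(1,z)$ or $(\varpi z,1)$ with
$z\in\cO$. The corresponding combination of the rows of $A$ is divisible by
$u-b_e$, so that
\[\mat1z01A=\mat{u-b_e}001A'\qquad\text{or}\qquad
\mat10{\varpi z}1A=\mat100{u-b_e}A'\]
for some $A'\in M_2(\cO[[u]])$. As $\F[[u]]$ is a domain, $A'$ is again upper
triangular modulo $\varpi$. Its determinant is a unit times
$\prod_{j<e}(u-b_j)$, so the inductive hypothesis applies to it.
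\end{proof}

Let $k$ be the residue field of $K$, let $\varpi_K$ be a uniformiser with
minimal polynomial $P(u)$ over $W(k)$, and let
$K_\infty=K(\varpi_K^{1/l^\infty})$. Give $\gS=W(k)[[u]]$ the Frobenius
$\varphi$ with $\varphi(u)=u^l$. A \emph{Breuil--Kisin module} will mean a
finite free $\gS$-module $\gM$ with a linear map $\varphi^*\gM\to\gM$ whose
cokernel is killed by $P$. For the following theorem see \cite[Corollary 2.2.6,
Theorem 2.2.7]{Kis06} and \cite[Theorems 1.2.1, 1.4.2]{Kis10}.

\begin{thm}\label{thm:BK}
There is a $\Z_l$-linear equivalence $V$ from the category of Breuil--Kisin
modules to the category of $G_K$-stable $\Z_l$-lattices in crystalline
representations with Hodge--Tate weights in $\{0,1\}$. Functorially in $\gM$,
\begin{itemize}
\item $V(\gM)|_{G_{K_\infty}}$ corresponds, under Fontaine's exact equivalence,
to the \'etale $\varphi$-module obtained by $l$-adically completing $\gM[1/u]$;
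\item $(\gM/\varphi^*\gM)[1/l]\cong\gr^1D_{\mathrm{dR}}(V(\gM)[1/l])$ as vector
spaces over $K=(\gS/P)[1/l]$.
\end{itemize}
\end{thm}

\begin{prop}\label{prop:BT}
Let $\rho:G_K\to\GL_2(\cO)$ be crystalline with $\HT_\tau(\rho)=\{0,1\}$ for
all $\tau$, and suppose that $\rhobar$ is reducible. Then $\rho\sim\rho_0$ for
some reducible $\rho_0$.
\end{prop}

\begin{proof}
We may assume that $E$ contains the images of all embeddings of $K$. Then
$\gS\otimes_{\Z_l}\cO=\prod_i\cO[[u]]$, where the factors correspond to the
embeddings $W(k)\to\cO$ and are permuted cyclically by $\varphi$. The $i$-th
component of $P$ is $P_i=\prod_\tau(u-\tau(\varpi_K))$, the product being over
the embeddings $\tau$ of $K$ which extend the $i$-th embedding of $W(k)$.

Write $\rho=V(\gM)$. By functoriality $\cO$ acts on $\gM$, so
$\gM=\bigoplus_i\gM_i$. Each $\gM_i$ has depth two, and so is free over
$\cO[[u]]$. Frobenius shows that the $\gM_i$ all have the same rank, which must
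be two. Thus $\gM$ is given by the matrices $A_i\in M_2(\cO[[u]])$ of the maps
$\varphi^*\gM_{i-1}\to\gM_i$. The cokernel of $A_i$ is killed by $P_i$, which
has simple roots. Hence $\det A_i$ divides $P_i^2$, and by Theorem \ref{thm:BK}
its order of vanishing at $\tau(\varpi_K)$ is the multiplicity of $1$ in
$\HT_\tau(\rho)$. So $\det A_i$ is a unit times $P_i$.

A stable line in $\rhobar$ gives a $\varphi$-stable submodule of
$(\gM/\varpi)[1/u]$ which has rank one in each factor. Its intersection with
$\gM/\varpi$ is $\varphi$-stable and saturated. We can therefore choose bases
in which every $A_i$ is upper triangular modulo $\varpi$. Let $A_{i,X}$ be the
matrices provided by Lemma \ref{lem:row}.

We now turn these matrices into a family of representations of $G_K$. For a
distinguished polynomial $g\in\cO[X]$ of positive degree, the local ring
$B_g=\cO[[X]]/(g)$ is finite free over $\cO$. The $A_{i,X}$ define a Frobenius
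on $\gM_g=\bigoplus_iB_g[[u]]^2$. Its cokernel is killed by $P$, because
$\det A_{i,X}$ is a unit times $P_i$. So $\gM_g$ is a Breuil--Kisin module, and
$V_g=V(\gM_g)$ is a $B_g[G_K]$-module. By the exactness of Fontaine's functor,
$V_g\otimes_{B_g}\F$ has dimension two, and for $h|g$ the natural
$G_K$-equivariant map $V_g/hV_g\to V_h$ is an isomorphism. Nakayama's lemma and
a comparison of $\Z_l$-ranks show that $V_g$ is free of rank two over $B_g$. By
compactness $\varprojlim_gB_g=\cO[[X]]$, and $\varprojlim_gV_g$ is free of rank
two over it. This is a representation $\rho_X:G_K\to\GL_2(\cO[[X]])$ whose
reduction modulo $g$ is $V_g$.

Let $x$ lie in the maximal ideal of $\Zlbar$, and take $g$ to be its minimal
polynomial over $\cO$. We see that $\rho_x$ is crystalline. Reading off its
Hodge--Tate weights from the determinants as above gives
$\HT_\tau(\rho_x)=\{0,1\}$ for all $\tau$. By Lemma \ref{lem:disc},
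$\rho\cong\rho_\varpi\sim\rho_0$. Finally, the matrices $A_{i,0}$ are upper
triangular, so the first basis vectors span a Breuil--Kisin submodule, and this
gives a $G_K$-stable line in $\rho_0$.
\end{proof}

\begin{cor}\label{cor:BT}
A potentially crystalline representation $\rho:G_K\to\GL_2(\Zlbar)$ with
$\HT_\tau(\rho)=\{0,1\}$ for all $\tau$ is potentially diagonalizable.
\end{cor}

\begin{proof}
Enlarge $K$ so that $\rho$ is crystalline and $\rhobar$ is trivial, and apply
Proposition \ref{prop:BT} and Lemma \ref{lem:reducible}.
\end{proof}

\section{A lifting theorem}\label{sec:lifting}

\subsection{}
In this section $F$ may be any CM field.

\begin{defn}
A \emph{datum} $(F,\Sigma,\tbar)$ of rank $n$ consists of
\begin{itemize}
\item a CM field $F$ with $\zeta_l\notin F$;
\item a finite set $\Sigma$ of finite places of $F$, disjoint from $\Sigma^c$,
such that $\Sigma\cup\Sigma^c$ contains the places above $l$;
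\item an automorphic representation $\tbar:G_F\to\GL_n(\F)$, unramified outside
$\Sigma\cup\Sigma^c$, such that $\tbar(G_{F(\zeta_l)})$ is adequate.
\end{itemize}
An extension $L/F$ is \emph{harmless} if it is solvable and
$(\tbar\oplus\bar\epsilon)(G_L)=(\tbar\oplus\bar\epsilon)(G_F)$. In that case
$(L,\Sigma_L,\tbar|_{G_L})$ is again a datum, where $\Sigma_L$ is the set of
places above $\Sigma$.
\end{defn}

Given a datum, let $C=(C_v)_{v\in\Sigma}$ be a choice of components for the
$\tbar|_v$, with distinct Hodge--Tate weights when $v|l$. Each $C_v$
corresponds to a reduced, $l$-torsion-free quotient $R_{C_v}$ of the local
lifting ring. Let $R(\tbar,C)$ be the universal ring for deformations $t$ of
$\tbar$ which are unramified outside $\Sigma\cup\Sigma^c$, satisfy
$t^c\cong t^\vee\epsilon^{1-n}$, and are such that $t|_v$ factors through
$R_{C_v}$ for each $v\in\Sigma$. By Carayol's lemma it is topologically
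generated over $\cO$ by traces.

[This is the ring defined in \cite[\S1.5]{BLGGT} using the group
$\mathcal{G}_n$. Indeed, the pairing giving
$\tbar^c\cong\tbar^\vee\bar\epsilon^{1-n}$ is symmetric by \cite{BC}, so
$\tbar$ extends to $\mathcal{G}_n$ with totally odd multiplier. As $l$ is odd,
Schur's lemma shows that each deformation $t$ as above extends to a unique
$\mathcal{G}_n$-valued deformation with the corresponding multiplier.]

\begin{thm}\label{thm:minimal}
With this notation:
\begin{enumerate}
\item $R(\tbar,C)$ has Krull dimension at least one.
\item If one point of $R(\tbar,C)$ is automorphic, then $R(\tbar,C)$ is finite
over $\cO$ and all of its points are automorphic.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is a computation in Galois cohomology, \cite[Corollary 2.3.5]{CHT}, in
the form \cite[Proposition 1.5.1]{BLGGT}. Part (2) is \cite[Theorems 7.1 and
10.1]{Tho12}; see also \cite[\S7]{Tho17} and \cite[Theorems 2.3.1 and
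2.3.2]{BLGGT}.
\end{proof}

We will also need some auxiliary characters.

\begin{lem}\label{lem:char}
Let $M$ be a CM field, let $\Phi$ consist of one embedding
$M\hookrightarrow\Qlbar$ from each pair $\{\tau,\tau c\}$, and let
$(h_\tau)_{\tau\in\Phi}$ be integers. Let $y$ be a place of $M$ above an odd
prime $q\ne l$ which splits completely in $M$. Then there is a de Rham
character $\theta$ of $G_M$ such that
\begin{itemize}
\item $\theta\theta^c=\epsilon^{-2}$, and $\HT_\tau(\theta)=\{h_\tau\}$ for
$\tau\in\Phi$;
\item $\bar\theta$ is ramified at $y$ and $y^c$, and at no other place above
$q$.
\end{itemize}
\end{lem}

\begin{proof}
Use $\imath\Phi$ to identify $M_\infty$ with $\C^\Phi$. The compact group
$(S^1)^\Phi\times\prod_{y'|q}\cO_{M_{y'}}^\times$ embeds in
$\A_M^\times/M^\times$. Consider its character which is
$\prod z_\tau^{1-h_\tau}$ on $(S^1)^\Phi$, has order two on $\cO_{M_y}^\times$,
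and is trivial on the other factors. Extend it to a unitary character $\eta$ of
$\A_M^\times/M^\times$, and put $\chi(x)=\eta(x/x^c)$. Then $\chi\chi^c=1$, and
$\chi$ is algebraic, with infinity type
$\prod(z_\tau/\bar z_\tau)^{1-h_\tau}$. On $\cO_{M_{y'}}^\times$ it has order
two if $y'\in\{y,y^c\}$, and is trivial for the other $y'|q$. Since $l$ is odd,
$\theta=\epsilon^{-1}r_{l,\imath}(\chi)$ has the required properties.
\end{proof}

\begin{thm}\label{thm:exchange}
Let $(F,\Sigma,\rbar)$ be a datum of rank two, and let $C$ be a choice of
components as above. Let $L/F$ be harmless, and let $r_0$ be an automorphic
lift of $\rbar|_{G_L}$ which is unramified outside $\Sigma_L\cup\Sigma_L^c$.
Suppose that for each $v\in\Sigma$, each point $\rho$ of $C_v$, and each place
$w|v$ of $L$, the following hold.
\begin{itemize}
\item[(a)] If $v\nmid l$, then $\rho|_w\sim r_0|_w$.
\item[(b)] If $v|l$, then $\rho|_w$ and $r_0|_w$ are potentially
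diagonalizable, and their gaps differ at every embedding
$L_w\hookrightarrow\Qlbar$.
\end{itemize}
Then $R(\rbar,C)$ has an automorphic point.
\end{thm}

\begin{proof}
We construct congruent induced representations $s$ and $s_0$ which, above $l$,
look like $r_0$ and like the points of $C$ respectively. For any point $r$ of
$R(\rbar,C)$, the representations $r\otimes s$ and $r_0\otimes s_0$ will then
lie on the same components, so that Theorem \ref{thm:minimal} applies.

\emph{Step 1: the induced representations.} For each $v\in\Sigma$ above $l$ fix
a point $\rho_v$ of $C_v$. By (BC) we may replace $L$ by a harmless extension,
and so assume that for $w|v|l$ we have
\[r_0|_w\sim\phi_{w,1}\oplus\phi_{w,2},\qquad
\rho_v|_w\sim\psi_{w,1}\oplus\psi_{w,2}\]
for crystalline characters $\phi_{w,i}$ and $\psi_{w,i}$. Let $N/L$ be the
extension cut out by $\rbar\oplus\bar\epsilon$. Choose a prime
$d\equiv1\pmod l$ which is unramified in $N$, and put $M=L(\sqrt d)$. This is a
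CM field which is not contained in $N$, and each $w|l$ splits in it as
$w_1w_2$. Choose an odd prime $q\ne l$ which splits completely in $MN$, and a
place $y|q$ of $M$.

Apply Lemma \ref{lem:char} twice, taking $\Phi$ to be the set of embeddings
which induce places above $\Sigma$. We obtain characters $\theta$ and
$\theta_0$ whose Hodge--Tate weights at $w_i$ are those of $\phi_{w,i}$ and
$\psi_{w,i}$ respectively, for each $w\in\Sigma_L$ above $l$. Multiplying
$\theta_0$ by the Teichm\"uller lift of $\bar\theta/\bar\theta_0$ changes
neither its Hodge--Tate weights nor $\theta_0\theta_0^c$, so we may assume that
$\bar\theta_0=\bar\theta$. Put
\[s=\Ind_{G_M}^{G_L}\theta,\qquad s_0=\Ind_{G_M}^{G_L}\theta_0.\]
These have the same reduction $\sbar$, whose image has order prime to $l$. The
character $\bar\theta$ is ramified at $y$, while its $\Gal(M/L)$-conjugate is
not. As $y$ is unramified in $MN$, these two characters remain distinct on
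$G_{MN}$, and so $\sbar|_{G_N}$ is irreducible. By Lemma \ref{lem:adequate},
$(\rbar\otimes\sbar)(G_{L(\zeta_l)})$ is adequate.

\emph{Step 2: comparison of components.} Away from $l$, the representations $s$
and $s_0$ are ramified at finitely many places, with finite image on inertia.
Using the remark on characters in Section \ref{ss:connect}, we can therefore
find a solvable extension $L'/L$, which does not change the image of
$\rbar\oplus\sbar\oplus\bar\epsilon$, such that
\begin{itemize}
\item $s|_{G_{L'}}$ and $s_0|_{G_{L'}}$ are unramified away from $l$;
\item $s|_w\sim r_0|_w$ and $s_0|_w\sim\rho_v|_w$ for all $w\in\Sigma_{L'}$
with $w|v|l$.
\end{itemize}
Put $t_0=(r_0\otimes s_0)|_{G_{L'}}$. At any embedding the gaps $g$, $g'$ of
its two factors are positive, and they are different by (b). Its Hodge--Tate
weights are a translate of $\{0,g,g',g+g'\}$, so they are distinct. By (BC) and
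(AI), $t_0$ is automorphic, and $(L',\Sigma_{L'},\tbar_0)$ is a datum of rank
four. For $w\in\Sigma_{L'}$, let $D_w$ be the unique component containing
$t_0|_w$. By Theorem \ref{thm:minimal}(2), the ring $R'=R(\tbar_0,D)$ is finite
over $\cO$, and all of its points are automorphic.

Let $\rho$ be a point of $C_v$, and let $w|v$ be a place of $L'$. If
$v\nmid l$, then $\rho|_w\sim r_0|_w$ and $s|_w\sim s_0|_w$. If $v|l$, then
$\rho|_w\sim s_0|_w$ and $s|_w\sim r_0|_w$. Since
$s_0\otimes r_0\cong r_0\otimes s_0$, in either case we have
$\rho|_w\otimes s|_w\sim t_0|_w$, so $\rho|_w\otimes s|_w$ lies on $D_w$. As
$R_{C_v}$ is reduced and $l$-torsion-free, the same construction applied to the
universal lift over $R_{C_v}$ factors through $R_{D_w}$. Thus if
$r^{\mathrm{univ}}$ is the universal deformation over $R=R(\rbar,C)$, the
representation $r^{\mathrm{univ}}|_{G_{L'}}\otimes s|_{G_{L'}}$ defines a
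homomorphism $R'\to R$.

\emph{Step 3: finiteness.} We check that $R'\to R$ is finite, by the usual
argument (cf.\ \cite[Lemma 1.2.3]{BLGGT}). Over $A=R/\m_{R'}R$, the
representation $r^{\mathrm{univ}}\otimes\sbar$ of $G_{L'}$ is conjugate to
$\tbar_0$. So $r^{\mathrm{univ}}\otimes_RA$ is trivial on the open subgroup
$G_{L'}\cap\ker\rbar\cap\ker\sbar$, and has finite image. For any prime
$\mathfrak{p}$ of $A$, its traces in $A/\mathfrak{p}$ are then finitely many
sums of roots of unity, so they generate a finite field over $\F$. Since they
generate $A/\mathfrak{p}$ topologically, $\mathfrak{p}$ is maximal. Hence $A$
is Artinian, and $R$ is finite over $R'$ by the topological form of Nakayama's
lemma.

It follows that $R$ is finite over $\cO$. It has dimension at least one by
Theorem \ref{thm:minimal}(1), so it has a point $r$. Then
$r|_{G_{L'}}\otimes s|_{G_{L'}}$ is a point of $R'$, and so is automorphic. By
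(AI) $r|_{G_{L'}}$ is automorphic, and by (BC) so is $r$.
\end{proof}

\section{Serre weights}\label{sec:weights}

\subsection{}
We recall the set of predicted weights from \cite[\S4]{BLGG}, which builds on
the conjectures of \cite{BDJ}, \cite{Sch} and \cite{GHS}. Let $K/\Q_l$ be
finite, with residue field $k$ and ramification index $e$. Let $K'/K$ be the
unramified quadratic extension, with residue field $k'$. For
$\sigma:k'\hookrightarrow\Flbar$, let $\omega_\sigma$ be the character of
$I_K=I_{K'}$ with $\omega_\sigma(\Art_{K'}(x))=\sigma(\bar x)^{-1}$ for
$x\in\cO_{K'}^\times$. A representation $\rho$ of $G_K$ has \emph{Hodge type}
$\lambda$ if $\HT_\tau(\rho)=\{\lambda_{\tau,1}+1,\lambda_{\tau,2}\}$ for all
$\tau$.

\begin{defn}\label{defn:W}
Let $\rhobar:G_K\to\GL_2(\Flbar)$ be a representation, and let $a$ be a Serre
weight for $\GL_2(k)$.
\begin{itemize}
\item If $\rhobar$ is reducible, then $a\in\Wexplicit(\rhobar)$ when $\rhobar$
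has a reducible crystalline lift whose Hodge type is a lift of $a$.
\item If $\rhobar$ is irreducible, then $a\in\Wexplicit(\rhobar)$ when there
are a set $J\subset\Hom(k',\Flbar)$, containing exactly one extension of each
embedding of $k$, and integers $0\le\delta_\sigma\le e-1$ for
$\sigma\in\Hom(k,\Flbar)$, such that
$\rhobar|_{I_K}\cong\xi_J\oplus\xi_{J'}$. Here $J'$ is the complement of $J$,
and
\[\xi_J=\prod_{\sigma\in J}\omega_\sigma^{a_{\sigma,1}+1+\delta_\sigma}
\prod_{\sigma\notin J}\omega_\sigma^{a_{\sigma,2}+e-1-\delta_\sigma},\]
where the subscripts of $a$ and $\delta$ are to be restricted to $k$.
\end{itemize}
For $\rbar$ as in Theorem \ref{thm:A}, the set $\Wexplicit(\rbar)$ consists of
the Serre weights $a$ with $a_v\in\Wexplicit(\rbar|_v)$ for every $v|l$.
\end{defn}

\begin{lem}\label{lem:local}
If $a\in\Wexplicit(\rhobar)$, then $\rhobar$ has a potentially diagonalizable
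crystalline lift whose Hodge type is a lift of $a$.
\end{lem}

\begin{proof}
If $\rhobar$ is reducible, this is Lemma \ref{lem:reducible}. Otherwise
$\rhobar\cong\Ind_{G_{K'}}^{G_K}\bar\psi$ with $\bar\psi|_{I_K}=\xi_J$. Each
embedding $\tau$ of $K$ has two extensions $\tau'$, $\tau''$ to $K'$, labelled
so that $\tau'$ induces an element of $J$. Among the $e$ embeddings $\tau$
which induce a given $\sigma\in\Hom(k,\Flbar)$, set $(h_{\tau'},h_{\tau''})$
equal to $(a_{\sigma,1}+1,a_{\sigma,2})$ for one, to $(1,0)$ for
$\delta_\sigma$ others, and to $(0,1)$ for the remaining $e-1-\delta_\sigma$.

Let $\psi$ be a character of $G_{K'}$ with
$\psi(\Art_{K'}(x))=\prod_\nu\nu(x)^{-h_\nu}$ for $x\in\cO_{K'}^\times$, where
$\nu$ runs over the embeddings of $K'$. By Lubin--Tate theory $\psi$ is
crystalline with Hodge--Tate weights $h_\nu$. Its reduction is $\xi_J$ on
inertia, so we can choose its value on a uniformiser in such a way that it
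lifts $\bar\psi$. As $K'/K$ is unramified, $\Ind_{G_{K'}}^{G_K}\psi$ is a
crystalline lift of $\rhobar$. Its Hodge type is a lift of $a$, and on $G_{K'}$
it is a sum of characters.
\end{proof}

\section{The main theorem}\label{sec:main}

\subsection{}
It remains to apply Theorem \ref{thm:exchange} twice.

\begin{thm}\label{thm:main}
Let $l$, $F$ and $\rbar$ be as in Theorem \ref{thm:A}, and let $a$ be a Serre
weight. Suppose that $a$ has a lift $\lambda$ such that, for each
$v\in\Sigma_l$, the representation $\rbar|_v$ has a potentially diagonalizable
crystalline lift $\rho_v$ of Hodge type $\lambda_v$. Then $\rbar$ is modular of
weight $a$. In particular, $\rbar$ is modular of every weight in
$\Wexplicit(\rbar)$.
\end{thm}

\begin{proof}
Let $r_0$ be the automorphic lift given by Lemma \ref{lem:weight0}. All of its
gaps are $1$, and it is potentially diagonalizable above $l$ by Corollary
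\ref{cor:BT}. Let $\Sigma$ consist of $\Sigma_l$ together with one place from
each conjugate pair of places away from $l$ at which $r_0$ ramifies. Since
$r_0$ has split ramification, $(F,\Sigma,\rbar)$ is a datum.

Choose a harmless extension $L/F$ such that $\rbar|_w$ is trivial for all
$w|l$, and put $m=l(l-1)$. Then $m>l$ and $\bar\epsilon^m=1$. For
$w\in\Sigma_L$, let $C'_w$ be the component containing $1\oplus\epsilon^{-m}$
if $w|l$, and the unique component containing $r_0|_w$ if $w\nmid l$. Since
$m\ne1$, Theorem \ref{thm:exchange} applies to the datum
$(L,\Sigma_L,\rbar|_{G_L})$, the trivial extension $L/L$, and the lift
$r_0|_{G_L}$. It gives an automorphic point $r_1$ of $R(\rbar|_{G_L},C')$.
Above $l$, the representation $r_1$ is potentially diagonalizable, and all of
its gaps are $m$.

For $v\in\Sigma$, let $C_v$ be the component containing $\rho_v$ if $v|l$, and
the unique component containing $r_0|_v$ if $v\nmid l$. We check the hypotheses
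of Theorem \ref{thm:exchange} for the datum $(F,\Sigma,\rbar)$, the extension
$L/F$, and the lift $r_1$. If $v\nmid l$, if $w|v$, and if $\rho$ is a point of
$C_v$, then $\rho|_w\sim r_0|_w$. So $\rho|_w$ lies on $C'_w$, as does
$r_1|_w$, which is (a). The gaps of $\rho_v$ are
$\lambda_{\tau,1}-\lambda_{\tau,2}+1\le l<m$, which gives (b).

We obtain an automorphic point $r_{l,\imath}(\pi)$ of $R(\rbar,C)$. By
local-global compatibility, $\pi$ has weight $\imath\lambda$, and is unramified
above $l$ and at the inert places. Theorem \ref{thm:labesse}, with $\kappa$
trivial, shows that $S(U,W_\lambda)_\m\ne0$ for some $U$ and $T$. By
\eqref{eq:reduce} we have $S(U,F_a)_\m\ne0$, so $\rbar$ is modular of weight
$a$. The last assertion follows from Lemma \ref{lem:local}.
\end{proof}

\appendix
\section{Adequacy}\label{app}

\subsection{}
The following notion is due to Thorne \cite{Tho12}; we state it in the form
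used in \cite{BLGG}.

\begin{defn}
A finite subgroup $H\subset\GL_n(\Flbar)$ is \emph{adequate} if $l\nmid n$, the
elements of $H$ of order prime to $l$ span $M_n(\Flbar)$, and
$H^1(H,\Flbar)=H^1(H,\mathfrak{gl}_n(\Flbar))=0$.
\end{defn}

\begin{lem}[Taylor]\label{lem:adequate}
Let $\alpha,\beta:\Gamma\to\GL_2(\Flbar)$ be representations with finite image.
Suppose that $\alpha(\Gamma)$ is adequate, that $\beta(\Gamma)$ has order prime
to $l$, and that $\beta|_{\ker\alpha}$ is irreducible. Then
$H=(\alpha\otimes\beta)(\Gamma)$ is adequate.
\end{lem}

\begin{proof}
As $l$ is odd, $l\nmid4$. If $\alpha(\gamma)$ has order prime to $l$, then so
does $\alpha(\gamma)\otimes\beta(\gamma\delta)\in H$ for each
$\delta\in\ker\alpha$. By Burnside's theorem these elements span
$\alpha(\gamma)\otimes M_2(\Flbar)$. Letting $\gamma$ vary, we obtain all of
$M_4(\Flbar)$.

The image $\Delta$ of $\ker\alpha$ in $H$ is normal of order prime to $l$, and
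$H/\Delta$ is a quotient of $\alpha(\Gamma)$. So for any $\Flbar[H]$-module
$W$, inflation gives
\[H^1(H,W)\cong H^1(H/\Delta,W^\Delta)\hookrightarrow
H^1(\alpha(\Gamma),W^\Delta).\]
If $W=\Flbar$ then $W^\Delta=\Flbar$, and if $W=\ad\alpha\otimes\ad\beta$ then
$W^\Delta=\ad\alpha$ by Schur's lemma. In both cases the right hand side
vanishes, because $\alpha(\Gamma)$ is adequate.
\end{proof}

\end{document}
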